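\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The mirror Clemens-Schmid conjecture for threefolds]{The Mirror Clemens-Schmid Conjecture for Calabi-Yau Threefolds}
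\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Thompson conjectured that the Clemens-Schmid sequence of a $K$-trivial semistable degeneration is mirror to a four-term sequence attached to a morphism from the mirror variety. We determine exactly when their identities hold in dimension three, for degenerations of every length. They hold if and only if the Hodge numbers and monodromy match, the volume of the dual complex is the degree of the base, and the BCOV exponent equals $c_2\cdot L/12$. For threefolds the conjecture is therefore a consequence of older predictions of mirror symmetry. The proof computes the phantom cohomology of every $K$-trivial semistable degeneration of Calabi-Yau threefolds by means of a mirror to Noether's formula. For these degenerations it also gives the positivity of the BCOV exponent conjectured by Eriksson, Freixas i Montplet and Mourougane. In every dimension we show that the identities imply the genus one boundary condition, and we prove a converse for a class of fourfolds.
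\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Mirror symmetry is expected to turn a degeneration of a Calabi-Yau variety $X$ into a line bundle $L$ on the mirror $Y$, and hence into a morphism from $Y$ \cite{DHT}. Doran and Thompson \cite{DT} made this precise with two identities. The first compares the limiting mixed Hodge structure of $X$ with the perverse Leray filtration on $Y$. The second compares the central fibre itself with the complement of a divisor $Z\in|L|$.

The second identity goes beyond the usual Hodge-theoretic form of mirror symmetry. It involves the \emph{phantom cohomology}, which consists of the classes on the central fibre that vanish on nearby fibres and so do not appear in the variation of Hodge structure. For threefolds, \cite{DT} treats Tyurin degenerations and one degeneration of length $3$. The latter requires a detailed study of the singular fibres of an elliptic fibration, and the general case of length $3$ is left open there. No maximally unipotent degeneration of threefolds is treated.

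We show that in dimension three the phantom cohomology is controlled by the rank of the monodromy logarithm and two further numbers. Each of these numbers is already the subject of a mirror prediction. This lets us handle all lengths together, without any knowledge of singular fibres.

\subsection{Description of the results}

A \emph{Calabi-Yau variety} is a smooth complex projective variety of dimension $n\geq 3$ with trivial canonical bundle and $h^i(\calO)=0$ for $0<i<n$.

\begin{definition}
A \emph{Kulikov degeneration} is a proper flat morphism $\calX\to\Delta$ from a K\"ahler manifold with $\omega_{\calX}\cong\calO_{\calX}$ to a disc, which is smooth with Calabi-Yau fibre $X$ over the punctured disc, and whose central fibre $X_0$ is a reduced simple normal crossings divisor. Its \emph{length} $\lambda$ is the least integer with $\nu^\lambda=0$, where $\nu$ is the logarithm of monodromy.
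\end{definition}

We always assume that $X_0$ is singular, since otherwise the following conjecture only asserts the usual exchange of Hodge numbers. The letters $F$, $W$, $P$ denote the Hodge, weight and perverse Leray filtrations, indexed as in \cite{DT}.

\begin{conjecture}[{\cite[Conjecture 1.6]{DT}}]\label{con:DT}
Let $\calX\to\Delta$ be a Kulikov degeneration and let $Y$ be mirror to $X$. There is a surjective morphism $\pi\colon Y\to B\subset\bP^N$ with $\dim B=\lambda-1$ such that
\begin{align}
\dim\Gr_F^p\Gr^W_q\Gr^P_lH^k(Y)&=\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}\Gr^P_{n+q-2p}H^{n+k-2p}_{\lim}(X),\tag{I}\label{eq:I}\\
\dim\Gr_F^p\Gr^W_q\Gr^P_lH^k_c(U)&=\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}\Gr^P_{n+q-2p+1}H^{n+k-2p}(\calX).\tag{II}\label{eq:II}
\end{align}
Here $U=Y-Z$, and $Z$ is the preimage of a general hyperplane.
\end{conjecture}

Let $\Gamma$ be the dual complex of $X_0$, let $d$ be its dimension, and let $f_j$ be its number of $j$-cells. Let $e_j$ be the topological Euler characteristic of the set of points lying on exactly $j+1$ components of $X_0$. Our two numbers are the \emph{volume} and the \emph{BCOV exponent},
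\[v:=f_d,\qquad \kappa:=e_1/12.\]
The second name comes from a theorem of Eriksson, Freixas i Montplet and Mourougane \cite[Section 1.2]{EFM}. If the degeneration is part of a projective family over a compact curve, then the BCOV invariant satisfies
\[\log\tau_{\mathrm{BCOV}}(X_t)=\kappa\log|t|^2+O(\log\log|t|^{-1});\]
see Remark \ref{rem:EFM}. On the other side, put $L=\pi^*\calO(1)$ and $m=\dim B$. Let $Y\to B'\to B$ be the Stein factorization, and let $\delta$ be the degree of $B'$ with respect to $\calO(1)$.

\begin{definition}\label{def:matched}
Let $n=3$. We say that $\calX$ and $\pi$ are \emph{matched} if $h^{2,1}(Y)=h^{1,1}(X)$ and there is a linear isomorphism $\Phi\colon H^{\ev}(Y,\bQ)\to H^3(X,\bQ)$ taking cup product with $L$ to $\nu$.
\end{definition}

This is a weak form of Hodge-theoretic mirror symmetry \cite{Mor}. It expresses that $\calX$ is the degeneration corresponding to the direction $L$. Our main theorem is as follows.

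\begin{theorem}\label{thm:main}
Let $\calX\to\Delta$ be a Kulikov degeneration of Calabi-Yau threefolds, of any length, and let $\pi\colon Y\to B\subset\bP^N$ be a surjective morphism from a Calabi-Yau threefold. Then \eqref{eq:I} and \eqref{eq:II} both hold if and only if $\calX$ and $\pi$ are matched and
\begin{equation}\label{eq:two}
v=\delta,\qquad \kappa=\tfrac1{12}\,c_2(Y)\cdot L.
\end{equation}
In that case $\dim B=\lambda-1$.
\end{theorem}

The second equality in \eqref{eq:two} is the \emph{BCOV condition}, the leading term of genus one mirror symmetry \cite{BCOV}, \cite[Section 1.4]{EFM}. The first follows from the \emph{fibre condition} of Definition \ref{def:fibre}, which says that restriction to a general fibre of $\pi$ is mirror to taking the residue along a minimal stratum of $X_0$. In length $4$ this is the SYZ prediction that a point of $Y$ corresponds to the vanishing torus \cite{SYZ}. For Tyurin degenerations it is a cohomological form of the prediction of \cite{DHT}.

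Let $\calX_\mu$ be the standard Kulikov model of the base change of order $\mu$ (Lemma \ref{lem:basechange}), and let $\pi_\mu$ be the composition of $\pi$ with the Veronese embedding of degree $\mu$. The components of the central fibre of $\calX_\mu$ are indexed by the set $\Gamma(\frac1\mu\bZ)$ of points of $\Gamma$ with barycentric coordinates in $\frac1\mu\bZ$.

\begin{theorem}\label{thm:consequences}
Let $n=3$ and let $\calX$ and $\pi$ be matched. Then Conjecture \ref{con:DT} holds for them in each of the following cases.
\begin{enumerate}
\item The fibre condition and the BCOV condition hold.
\item The length is $2$, the double surfaces are K3 surfaces, and the BCOV condition holds.
\item The length is $3$ or $4$, and $h^0(Y,L^\mu)=\#\Gamma(\frac1\mu\bZ)$ for two values of $\mu\geq1$.
\end{enumerate}
If the conjecture holds for $(\calX_\mu,\pi_\mu)$ for one $\mu\geq1$, then it holds for all $\mu\geq 1$.
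\end{theorem}

The count in (3) is the one given by theta functions. It holds by construction for the intrinsic mirrors of Gross and Siebert \cite{GS}; see Remark \ref{rem:intrinsic}.

These theorems rest on a description of Kulikov degenerations that does not involve a mirror. Define
\[\Ph^k:=\ker\bigl(H^k(\calX)\to H^k(X)\bigr),\qquad s_i:=\sum_V h^i(V,\calO_V),\]
where $V$ runs over the components of $X_0$. The Hodge structure $\Ph^k$ is pure of weight $k$, and we write $\varphi^{a,b}=h^{a,b}(\Ph^{a+b})$.

\begin{theorem}\label{thm:structure}
A Kulikov degeneration of Calabi-Yau threefolds has length $d+1$ and is of one of the following kinds.
\begin{enumerate}
\item $d=1$. Then $\Gamma$ is an interval. The double surfaces are either all K3, with $\kappa=2v$, or all abelian, with $\kappa=0$.
\item $d=2$. Then $\Gamma$ is a disc or $\bR\bP^2$, and $\kappa$ is its number of boundary vertices.
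\item $d=3$. Then $\kappa=f_0-f_3/6\geq0$, with equality exactly when all double surfaces, with their boundaries, are toric pairs.
\end{enumerate}
The numbers $s_i$ are given by the table
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
d&s_0&s_1&s_2\\ \hline
1&v+1&2v-\kappa&v-1\\
2&1+\frac12(v+\kappa)&1+\frac12(v-\kappa)&0\\
3&\frac16v+\kappa&0&0
\end{array}
\end{equation}
The only possibly nonzero phantom Hodge numbers are
\begin{gather*}
\varphi^{1,1}=\varphi^{3,3}=s_0-1,\qquad
\varphi^{1,2}=\varphi^{2,1}=\varphi^{2,3}=\varphi^{3,2}=s_1,\qquad
\varphi^{1,3}=\varphi^{3,1}=s_2,\\
\varphi^{2,2}=10s_0-8s_1+10s_2-f_3+2-\rank\nu.
\end{gather*}
\end{theorem}

It is conjectured in \cite[Section 1.4]{EFM} that the BCOV exponent of a maximally unipotent degeneration of Calabi-Yau threefolds is nonnegative. Part (3) proves this for Kulikov degenerations. The inequality $f_3\leq6f_0$ is the mirror of Miyaoka's inequality $c_2\cdot L\geq0$.

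Our last result concerns higher dimensions.

\begin{theorem}\label{thm:higher}
\begin{enumerate}
\item In any dimension $n$, suppose that \eqref{eq:I} and \eqref{eq:II} hold for $(\calX_\mu,\pi_\mu)$ for $n$ values of $\mu$. Then $c_{n-j}(Y)\cdot L^j=(-1)^{n-j}e_j$ for all $j$. In particular the BCOV condition $12\kappa=(-1)^{n+1}c_{n-1}(Y)\cdot L$ holds.
\item Let $n=d=4$, let $L$ be ample, and suppose that the components of $X_0$ have cohomology of types $(p,p)$ only. Assume \eqref{eq:I}, the BCOV condition, and $h^0(Y,L^\mu)=\#\Gamma(\frac1\mu\bZ)$ for all large $\mu$. Then \eqref{eq:II} holds.
\end{enumerate}
\end{theorem}

Conjecture \ref{con:DT} takes a mirror as given, without fixing a definition of mirror pair. We do not construct mirrors, and we do not prove the hypotheses of Theorem \ref{thm:consequences} for every proposed mirror pair. Theorem \ref{thm:main} identifies what a definition must supply in dimension three. In higher dimensions our results are partial.

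\subsection{Relationship to other work}

Theorem \ref{thm:main} contains the threefold computations of \cite[Section 6]{DT}; see Example \ref{ex:check}. The Hodge numbers of smoothings of two-component fibres go back to Lee \cite{Lee}. The idea that a hypersurface such as $Z$ should be mirror to the singular locus of a normal crossings fibre is due to Gross, Katzarkov and Ruddat \cite{GKR}. Our Noether formula is a numerical instance of it.

For K3 surfaces, the relation between the number of triple points and the monodromy is due to Friedman and Scattone \cite{FS}. Our description of the strata relies on work of Koll\'ar \cite{KolSing} and Koll\'ar and Xu \cite{KX}, who also study the topology of dual complexes. The cases of Theorem \ref{thm:structure} parallel Oguiso's classification \cite{Og} of fibrations on Calabi-Yau threefolds by $\dim B$ and $c_2\cdot L$.

That sections of $L^\mu$ should be counted by integral points of an affine manifold is an idea of Tyurin \cite{Tyu}, developed in \cite{GHS,GS}. For maximal degenerations, Bai and Haney \cite{BH} show that the degree zero fixed point Floer cohomology ring of the monodromy reduces to the Stanley-Reisner ring of the skeleton. This connects case (3) of Theorem \ref{thm:consequences} with homological mirror symmetry. We do not use their result.

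\subsection{Structure of the paper}

Section \ref{sec:reduction} reduces \eqref{eq:II}, in any dimension, to a comparison between phantom cohomology and the vanishing cohomology of $Z$. Section \ref{sec:deg} proves Theorem \ref{thm:structure}, and Section \ref{sec:fib} makes the parallel computation on $Y$. Theorems \ref{thm:main} and \ref{thm:consequences} are proved in Section \ref{sec:mirror}, and Theorem \ref{thm:higher} in Section \ref{sec:higher}.

\subsection{Notation and assumptions}

\begin{itemize}
\item $e(-)$ is the topological Euler characteristic and $\chi(-)$ is the coherent one.
\item A \emph{stratum} $V$ is a connected component of an intersection of components of $X_0$. The union of the strata properly contained in $V$ is denoted $D_V$. Adjunction gives $K_V+D_V\sim0$. The stratum is \emph{minimal} if $D_V=\emptyset$.
\item We have $e(X_0)=\sum_je_j$. We also have $e(X)=e_0$, because the fibre of the retraction $X\to X_0$ over a point lying on $j+1$ components is a $j$-dimensional real torus.
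\item We assume $m\geq1$. The divisor $Z$ is smooth by Bertini's Theorem, and $i\colon Z\to Y$ is the inclusion. We also write $L$ for cup product with $c_1(L)$.
\end{itemize}

\section{Phantom cohomology and vanishing cohomology}\label{sec:reduction}

In this section $n$ is arbitrary.

\subsection{The degeneration side}

We recall from \cite[Section 4.1]{DT} that $P$ is concentrated in degree $k$ on $H^k_{\lim}(X)$, and that the only graded pieces of $H^k(\calX)$ are
\begin{equation}\label{eq:PX}
\Gr^P_kH^k(\calX)=\Ph^k,\qquad \Gr^P_{k+1}H^k(\calX)=\ker\bigl(\nu|_{H^k_{\lim}(X)}\bigr).
\end{equation}

\begin{lemma}\label{lem:phantom}
The Hodge structure $\Ph^k$ is pure of weight $k$. We have $\varphi^{a,b}=\varphi^{b,a}=\varphi^{n+1-a,n+1-b}$, and this vanishes unless $1\leq a,b\leq n$. Moreover $\varphi^{1,1}=s_0-1$, and $\varphi^{1,r+1}=s_r$ for $1\leq r\leq n-1$.
\end{lemma}

\begin{proof}
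The Clemens-Schmid sequence \cite[Chapter 11]{PS} gives an exact sequence
\[H^{k-2}_{\lim}(X)\xrightarrow{\ \nu\ }H^{k-2}_{\lim}(X)(-1)\longrightarrow H^k_{X_0}(\calX)\longrightarrow\Ph^k\longrightarrow0,\]
in which $H^k_{X_0}(\calX)\cong H^{2n+2-k}(X_0)^\vee(-n-1)$. This last group has weights at least $k$ and Hodge indices at least $1$, while $\Ph^k\subset H^k(X_0)$ has weights at most $k$. This proves purity. The maps $H^k_{X_0}(\calX)\to H^k(\calX)$ in degrees $k$ and $2n+2-k$ are dual up to sign, so their images are dual. This gives the symmetries and the range of $(a,b)$.

Take $k=r+2$. Strata of dimension less than $n$ do not contribute to $\Gr^n_FH^*(X_0)$, so
\[\Gr_F^nH^{2n-r}(X_0)=\bigoplus_VH^{n-r}(V,\omega_V),\]
where $V$ runs over the components. By Serre duality $\Gr^1_FH^{r+2}_{X_0}(\calX)$ has dimension $s_r$. The space $\Gr^1_F(H^r_{\lim}(X)(-1))$ has dimension $h^r(\calO_X)$, which is zero for $1\leq r\leq n-1$. For $r=0$ it has dimension one and $\nu=0$. The exact sequence now gives the result.
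\end{proof}

\subsection{The fibration side}

We use the following results of \cite{DT}; the first is due to de Cataldo and Migliorini \cite{dCM}.
\begin{enumerate}
\item[(P1)] The map $L^r\colon\Gr_l^PH^{l-r}(Y)\to\Gr^P_lH^{l+r}(Y)(r)$ is an isomorphism for $r\geq0$. Thus $P$ is the weight filtration of the nilpotent operator $L$, with $\Gr^P_lH^k$ in centred weight $l-k$ \cite[Propositions 2.13 and 2.14]{DT}.
\item[(P2)] The sequence
\[H^k(U)(1)\to H^k_c(U)\to H^k(Y)\xrightarrow{L}H^{k+2}(Y)(1)\]
is exact on each $\Gr^P_l$. So is the long exact sequence of the pair $(Y,Z)$, after shifting $P$ on $H^*(Z)$ by one \cite[Theorem 1.1 and Proposition 2.4]{DT}.
\item[(P3)] We have $\Gr^P_lH^k(U)=0$ for $l<k$, and $\Gr^P_lH^k_c(U)=0$ for $l>k$ \cite[Lemma 2.8]{DT}.
\end{enumerate}
Put $H^k_{\van}(Z):=\coker(i^*\colon H^k(Y)\to H^k(Z))$, and let $h_{\van}^{p,r}$ be its Hodge numbers.

\begin{lemma}\label{lem:vanishing}
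\begin{enumerate}
\item The only weights of $H_c^k(U)$ are $k-1$ and $k$. The part of weight $k-1$ is $H^{k-1}_{\van}(Z)$, and it contributes only to $\Gr^P_k$. The part of weight $k$ in $\Gr_l^PH^k_c(U)$ is the kernel of $L$ on $\Gr^P_lH^k(Y)$.
\item We have $h_{\van}^{p,r}=h_{\van}^{r,p}=h_{\van}^{n-1-p,n-1-r}$. Moreover $h_{\van}^{n-1,0}=h^0(L)-1$, and $h_{\van}^{n-1,r}=h^r(L)$ for $1\leq r\leq n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence of the pair $(Y,Z)$ gives the weights and identifies the part of weight $k-1$. It also shows that the part of weight $k-1$ in $\Gr^P_lH^k_c(U)$ is the kernel of the map to $\Gr_l^PH^k(Y)$. By (P2) this kernel is the image of $\Gr^P_lH^k(U)(1)$, so by (P3) it vanishes unless $l=k$. The image in $\Gr_l^PH^k(Y)$ is the kernel of $L$, again by (P2). This proves (1).

A filtered complex that is exact on graded pieces is exact, so (P2) gives $\ker i^*=\ker L$. Hence
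\[h_{\van}^{p,r}=h^{p,r}(Z)-\rank\bigl(L\colon H^{p,r}(Y)\to H^{p+1,r+1}(Y)\bigr),\]
and the symmetries follow from conjugation and Poincar\'e duality. For $p=n-1$ the rank is zero when $r<n-1$, since then $H^{n,r+1}(Y)=0$, and it is one when $r=n-1$. Finally, the sequence $0\to\calO_Y\to L\to\omega_Z\to0$ shows that $h^r(\omega_Z)-h^r(L)$ is $-1$ for $r=0$, is $1$ for $r=n-1$, and is zero in between.
\end{proof}

\subsection{Comparing the two sides}

Consider the two square arrays
\begin{equation}\label{eq:arrays}
\bigl(h_{\van}^{p,r}\bigr)\quad\text{and}\quad\bigl(\varphi^{n-p,r+1}\bigr),\qquad 0\leq p,r\leq n-1.
\end{equation}
Their \emph{borders} are the entries with $p$ or $r$ in $\{0,n-1\}$.

\begin{proposition}\label{prop:reduction}
Assume \eqref{eq:I}.
\begin{enumerate}
\item The identity \eqref{eq:II} holds if and only if the arrays \eqref{eq:arrays} are equal.
\item Their borders are equal if and only if $s_r=h^r(L)$ for $0\leq r\leq n-1$.
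\item Their sums with signs $(-1)^{p+r}$ are equal if and only if
\begin{equation}\label{eq:euler}
e(Z)=(-1)^{n+1}\sum_{j\geq1}e_j.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:PX} and Lemma \ref{lem:vanishing}, both sides of \eqref{eq:II} vanish unless $q=k$ or $q=k-1$.

Let $q=k$, and let $a(p,l,k)$ be the common value of the two sides of \eqref{eq:I}. The two sides of \eqref{eq:II} are the dimensions of the kernels of $L$ and $\nu$ on the spaces in \eqref{eq:I}. Each operator maps the space indexed by $(p,l,k)$ to the one indexed by $(p+1,l,k+2)$. By (P1) and the defining property of the monodromy weight filtration, each is injective for $k<l$ and surjective for $k\geq l$. So both kernels vanish for $k<l$, and both have dimension $a(p,l,k)-a(p+1,l,k+2)$ for $k\geq l$. Thus \eqref{eq:II} always holds for $q=k$.

Let $q=k-1$. Both sides vanish unless $l=k$, by Lemma \ref{lem:vanishing}(1) and the purity of $\Ph$. For $l=k$ they are $h_{\van}^{p,r}$ and $\varphi^{n-p,r+1}$, where $r=k-1-p$. This proves (1).

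Lemmas \ref{lem:phantom} and \ref{lem:vanishing}(2) compute the entries with $p=n-1$. They also show that both arrays are invariant under $(p,r)\mapsto(r,p)$ and $(p,r)\mapsto(n-1-p,n-1-r)$. This proves (2).

Since the terms with $q=k$ agree, the signed sums are equal exactly when $e(U)=(-1)^ne(X_0)$. By \eqref{eq:I} we have $e(Y)=(-1)^ne(X)$. Subtracting gives (3).
\end{proof}

\section{Kulikov degenerations}\label{sec:deg}

\subsection{Strata and base change}

In this subsection $n$ is still arbitrary. By \cite{St} we have $h^i(\calO_{X_0})=h^i(\calO_X)$. Since $H^i(\Gamma,\bC)=W_0H^i(X_0,\bC)$ embeds in $\Gr_F^0H^i(X_0)=H^i(\calO_{X_0})$, it follows that
\begin{equation}\label{eq:acyclic}
H^i(\Gamma,\bC)=0\quad\text{for }0<i<n.
\end{equation}
It also follows that every class in $H^2(X_0,\bZ)$ is the class of a line bundle. A rational class close to the restriction of a K\"ahler class of $\calX$ is therefore ample on each component. So all strata are projective.

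\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item The minimal strata are mutually birational, of dimension $n-d$.
\item If $S$ is a minimal stratum contained in a stratum $V$, then $H^i(\calO_V)\to H^i(\calO_S)$ is injective for all $i$. If $d=n$, then every stratum is rationally connected.
\item If $V$ is a nonminimal stratum of dimension $a$, then $D_V$ has $1+h^{a-1}(\calO_V)$ connected components.
\item The length is $d+1$, and the line $F^nH^n_{\lim}(X)$ has weight $n+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal log canonical centres of a connected projective dlt pair with trivial log canonical class are mutually birational \cite[Theorem 4.40]{KolSing}. Apply this to each component of $X_0$. Two components that meet share a minimal stratum, and $X_0$ is connected.

(2) Let $V\dashrightarrow R$ be the maximal rationally connected fibration, with $R$ smooth and projective. Then $R$ is not uniruled, and every holomorphic form on $V$ comes from $R$. By \cite[Proposition 19]{KX}, if a projective dlt pair with trivial log canonical class dominates a variety that is not uniruled, then so does each boundary component. Applying this along a chain of strata from $V$ down to $S$, we find that $S$ dominates $R$. Hence holomorphic forms on $V$ restrict injectively to $S$, and conjugation gives the first claim. If $S$ is a point, then so is $R$.

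(3) Use $0\to\omega_V\to\calO_V\to\calO_{D_V}\to0$. We have $H^0(\omega_V)=0$, and $H^1(\calO_V)\to H^1(\calO_{D_V})$ is injective by (2). So $h^0(\calO_{D_V})=1+h^1(\omega_V)$.

(4) Let $X^{[j]}$ be the disjoint union of the strata of dimension $n-j$. The weight spectral sequence \cite{St} presents $\Gr^W_{k+r}H^k_{\lim}(X)$ as a subquotient of
\[\bigoplus_{s\geq\max(0,-r)}H^{k-r-2s}(X^{[r+2s]})(-r-s).\]
This vanishes for $|r|>d$, so $\nu^{d+1}=0$. For $k=n$, a contribution to $F^n$ requires $s=0$ and a nonzero canonical form on $X^{[r]}$. Only minimal strata carry such forms, so $r=d$ by (1). In particular $\Gr^W_{n+d}H^n_{\lim}(X)\neq0$, and so $\nu^d\neq0$.
\end{proof}

\begin{lemma}\label{lem:basechange}
The base change of order $\mu$ has a Kulikov model $\calX_\mu$ whose components are indexed by $\Gamma(\frac1\mu\bZ)$. Its invariants are $\mu^je_j$, $\mu^dv$ and $\mu\kappa$.
\end{lemma}

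\begin{proof}
Order the components of $X_0$. The standard subdivision of $\mu$ times an ordered $j$-simplex into $\mu^j$ unimodular simplices is regular and compatible with faces \cite[Chapter III]{KKMS}. It defines a projective crepant toroidal resolution of the base change, with reduced simple normal crossings central fibre. This is $\calX_\mu$, and its volume is $\mu^dv$.

Let $\tau$ be a new cell, and let $\sigma$ be the smallest old cell containing it. The open stratum of $\tau$ is a bundle over the open stratum of $\sigma$ with fibre $(\bC^*)^{\dim\sigma-\dim\tau}$. Only cells with $\dim\tau=\dim\sigma$ contribute to Euler characteristics, so $e_j$ is multiplied by $\mu^j$.
\end{proof}

\begin{remark}\label{rem:EFM}
The exponent is given in \cite[Section 1.2]{EFM} as $\frac1{12}\sum_k(-1)^k\binom k2e(X^{[k-1]})$. This equals $e_1/12$, because $\sum_k(-1)^k\binom k2\binom ak$ is $1$ for $a=2$ and $0$ otherwise. For $n=3$ it equals $(e(X^{[1]})-6f_3)/12$. The three-dimensional simplification displayed in the introduction of the arXiv version of \cite{EFM} has $4$ in place of $6$; we use their general formula.
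\end{remark}

\subsection{A mirror to Noether's formula}

From here until Section \ref{sec:higher} we take $n=3$. A one-dimensional stratum is either an elliptic curve with no quadruple points or a rational curve with two. Hence $e_2=0$, and
\[e(\operatorname{Sing}X_0)=e_1+f_3.\]
Also $s_3=0$, since no component is a minimal stratum.

\begin{proposition}\label{prop:noether}
We have $12(s_0-s_1+s_2)=f_3+e(\operatorname{Sing}X_0)$. Equivalently,
\[s_0-s_1+s_2=\tfrac16f_3+\kappa.\]
\end{proposition}

\begin{proof}
Let $V$, $S$, $C$ run over the strata of dimensions $3$, $2$, $1$. A quadruple point lies on four components, six surfaces and four curves. The number of quadruple points on $C$ is $2\chi(\calO_C)$, so $\sum_C\chi(\calO_C)=2f_3$.

By Serre duality, $\chi(\calO_{D_V})=\chi(\calO_V)-\chi(\omega_V)=2\chi(\calO_V)$. Expand the left side by inclusion-exclusion and sum over $V$. This gives
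\[2\sum_V\chi(\calO_V)=2\sum_S\chi(\calO_S)-3\sum_C\chi(\calO_C)+4f_3,\]
and therefore $s_0-s_1+s_2=\sum_S\chi(\calO_S)-f_3$.

Let $S$ contain $t_S$ quadruple points. Then $K_S^2=D_S^2=\sum_{C\subset S}(C^2)_S+2t_S$ and $e(S)=e(S-D_S)+t_S$. Noether's formula on $S$ reads
\begin{equation}\label{eq:surface}
12\chi(\calO_S)=e(S-D_S)+3t_S+\sum_{C\subset S}(C^2)_S.
\end{equation}
If $C\subset V_1\cap V_2\cap V_3$, then its self-intersections in the three surfaces containing it add up to $(V_1+V_2+V_3)\cdot C$. Since $X_0\cdot C=0$, this is minus the number of quadruple points on $C$. Summing \eqref{eq:surface} over $S$ gives
\[12\sum_S\chi(\calO_S)=e_1+18f_3-4f_3.\]
Hence $12(s_0-s_1+s_2)=e_1+2f_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

The length is $d+1$ by Lemma \ref{lem:strata}(4).

\subsubsection{Length 2}
The double surfaces have trivial canonical bundle and are mutually birational. So they are all K3 or all abelian, and accordingly $\kappa=2v$ or $\kappa=0$. By Lemma \ref{lem:strata}(2,3), the vertex of $\Gamma$ corresponding to $V$ has valence $1+h^2(\calO_V)\leq2$. By \eqref{eq:acyclic}, $\Gamma$ is an interval. It has $v$ edges, so $s_0=v+1$ and $s_2=v-1$. Proposition \ref{prop:noether} gives $s_1=2v-\kappa$.

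\subsubsection{Length 3}
The minimal strata are elliptic curves. By Lemma \ref{lem:strata}(2), every stratum has $h^1(\calO)\leq1$ and $h^2(\calO)=0$. In particular $s_2=0$. By Lemma \ref{lem:strata}(3), a double surface $S$ contains $1+h^1(\calO_S)=2-\chi(\calO_S)$ triple curves, and $D_V$ is connected for every component $V$.

The link of each vertex of $\Gamma$ is thus a connected graph with valences $1$ or $2$, that is, a path or a circle. So $\Gamma$ is a compact connected surface, possibly with boundary. By \eqref{eq:acyclic} it is a disc or $\bR\bP^2$.

Next, $2\chi(\calO_V)=\chi(\calO_{D_V})=\sum_{S\subset V}\chi(\calO_S)$ is the number of endpoints of the link. So $\chi(\calO_V)$ is $1$ at boundary vertices and $0$ at interior vertices. By Proposition \ref{prop:noether}, $\kappa=s_0-s_1$ is the number of boundary vertices, which is also the number of boundary edges. From $3v=2f_1-\kappa$ and $f_0-f_1+v=1$ we get $s_0=f_0=1+\frac12(v+\kappa)$, and then $s_1=s_0-\kappa$.

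\subsubsection{Length 4}
All strata are rationally connected, so $s_1=s_2=0$. Proposition \ref{prop:noether} gives $f_0=s_0=v/6+\kappa$. Each double surface $S$ is rational, and $D_S$ is a connected nodal anticanonical curve, hence a cycle of rational curves. For such a pair the number $e(S-D_S)$ is called the \emph{charge}. It is nonnegative, and it vanishes exactly for toric pairs \cite[Sections 1 and 2]{Fr}. Since $12\kappa$ is the sum of the charges, (3) follows.

\subsubsection{The phantom Hodge numbers}
Lemma \ref{lem:phantom} gives all of them except $\varphi^{2,2}$. The operator $\nu$ vanishes outside degree $3$, because each of the other cohomology groups of $X$ has at most one Hodge type. By \eqref{eq:PX},
\[e(X_0)=e(X)+\rank\nu+2(s_0-1)-4s_1+2s_2+\varphi^{2,2}.\]
By Proposition \ref{prop:noether}, $e(X_0)-e(X)=12(s_0-s_1+s_2)-f_3$. Solving for $\varphi^{2,2}$ completes the proof. \qed

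\begin{remark}
The boundary of the cyclic $4$-polytope with $f_0$ vertices has $f_0(f_0-3)/2$ facets. For $f_0\geq16$ this exceeds $6f_0$, so this triangulated sphere is not the dual complex of any Kulikov degeneration of Calabi-Yau threefolds.
\end{remark}

\section{Morphisms from Calabi-Yau threefolds}\label{sec:fib}

Put $c:=c_2(Y)\cdot L/12$. Riemann-Roch and the sequence $0\to\calO_Y\to L\to\omega_Z\to0$ give
\begin{equation}\label{eq:RR}
\chi(\calO_Z)=\chi(L)=\tfrac16L^3+c.
\end{equation}
Also $h^3(L)=h^0(L^{-1})=0$, and $h^2(L)+1$ is the number of connected components of $Z$.

\begin{proposition}\label{prop:fibration}
The numbers $h^0(L)$, $h^1(L)$, $h^2(L)$ are given by the table \eqref{eq:table}, with $(m,\delta,c)$ in place of $(d,v,\kappa)$. If $m=1$, then $c=2\delta$ or $c=0$.
\end{proposition}

\begin{proof}
Let $A$ be the pullback of $\calO(1)$ to $B'$. It is ample, and $h^0(L)=h^0(B',A)$.

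If $m=1$, then $B'\cong\bP^1$ because $h^1(\calO_Y)=0$. So $h^0(L)=\delta+1$. The divisor $Z$ is a disjoint union of $\delta$ fibres, so $h^2(L)=\delta-1$, and \eqref{eq:RR} gives $h^1(L)=2\delta-c$. The fibres are K3 or abelian, so $c=\chi(\calO_Z)$ is $2\delta$ or $0$.

If $m=3$, then $\delta=L^3$. The claim follows from \eqref{eq:RR} and Kawamata-Viehweg vanishing.

Let $m=2$. Then $Z$ is the preimage of a smooth connected curve $C\in|A|$, of genus $g$ say, and $h\colon Z\to C$ has connected fibres. In particular $h^2(L)=0$. We have $\omega_Z=h^*(A|_C)$, so $h_*\omega_Z=A|_C$, while $R^1h_*\omega_Z=\omega_C$. Hence
\[c=\chi(\omega_Z)=\chi(A|_C)-\chi(\omega_C)=\delta+2-2g.\]
The sheaf $\calO_{B'}$ is the direct image of $\omega_Y$. Koll\'ar's vanishing theorem \cite[I, Theorem 2.1]{KolHD} therefore gives $H^j(B',A)=0$ for $j>0$. His splitting theorem \cite[II, Theorem 3.1]{KolHD} makes $H^j(\calO_{B'})$ a direct summand of $H^j(\calO_Y)$, so $\chi(\calO_{B'})=1$. Thus
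\[h^0(L)=\chi(B',A)=1+\chi(A|_C)=\delta+2-g=1+\tfrac12(\delta+c).\]
Finally $h^1(L)=h^0(L)-c$ by \eqref{eq:RR}.
\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

\subsection{The first identity}

\begin{lemma}\label{lem:first}
For $n=3$, the identity \eqref{eq:I} holds if and only if $\calX$ and $\pi$ are matched. In that case $m=d=\lambda-1$.
\end{lemma}

\begin{proof}
The only odd cohomology of $Y$ is $H^3(Y)$, which lies in $\Gr_3^P$ by (P1). The even limiting cohomology of $X$ is pure, of types $(j,j)$. So for odd $k$, the identity \eqref{eq:I} says precisely that $h^{2,1}(Y)=h^{1,1}(X)$.

For even $k$ it compares $H^{\ev}(Y)$ with $H^3_{\lim}(X)$. If it holds, then the weight filtrations of $L$ and $\nu$ on these spaces have graded pieces of the same dimensions. The two operators then have the same Jordan type, so $\Phi$ exists.

Conversely, suppose that $\Phi$ exists. Comparing orders of nilpotency gives $m=\lambda-1=d$. Give $H^{2p}(Y,\bC)$ degree $p$. Using Deligne's splitting, give $\bigoplus_bI^{3-p,b}\subset H^3_{\lim}(X,\bC)$ degree $p$. Both graded spaces have dimensions $(1,h,h,1)$ for the same $h$, and both operators have degree one.

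Decompose each space into homogeneous Jordan strings. The centred weight of a basis vector is determined by its position in its string. It is $l-k$ on both sides of \eqref{eq:I}. So it suffices to show that the two collections of strings have the same lengths and starting degrees.

On $Y$, the string starting in degree $0$ is $1,L,\dots,L^m$. On $X$, the string starting in degree $0$ has length $d+1$ by Lemma \ref{lem:strata}(4). By Poincar\'e duality, the string ending in degree $3$ has length $d+1$ on both sides; it coincides with the previous string exactly when $d=3$. All remaining strings lie in degrees $1$ and $2$. The number of those of length two is fixed by the Jordan type. The number of length one in each degree is then fixed by $h$.
\end{proof}

\subsection{The second identity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:first} we may assume \eqref{eq:I}, so that $m=d$. The arrays \eqref{eq:arrays} have size $3\times3$, so each has just one entry off its border. By Proposition \ref{prop:reduction}, the identity \eqref{eq:II} is equivalent to
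\[s_r=h^r(L)\quad(r=0,1,2),\qquad e(Z)=e(\operatorname{Sing}X_0).\]
Since $K_Z^2=L^3$, Noether's formula on $Z$ and Proposition \ref{prop:noether} read
\[12\chi(L)=L^3+e(Z),\qquad 12(s_0-s_1+s_2)=f_3+e(\operatorname{Sing}X_0).\]
So \eqref{eq:II} is equivalent to
\begin{equation}\label{eq:criterion}
s_r=h^r(L)\quad(r=0,1,2),\qquad f_3=L^3.
\end{equation}
By Theorem \ref{thm:structure} and Proposition \ref{prop:fibration}, the numbers $s_r$ and $h^r(L)$ come from the same row of \eqref{eq:table}, evaluated at $(v,\kappa)$ and $(\delta,c)$ respectively.

If $d\leq2$, then $f_3=L^3=0$, and the entries of the row determine its two parameters. If $d=3$, then $f_3=L^3$ says that $v=\delta$, and given this, $s_0=h^0(L)$ says that $\kappa=c$. In every case \eqref{eq:criterion} is equivalent to \eqref{eq:two}.
\end{proof}

\subsection{Deduction from other mirror predictions}

Let $S$ be a minimal stratum. Its preimage under the retraction $X\to X_0$ is a principal bundle over $S$ with fibre a $d$-dimensional real torus. Restricting to this bundle and integrating along its fibres defines, up to sign,
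\[\res_S\colon H^3(X,\bQ)\longrightarrow H^{3-d}(S,\bQ).\]
The Picard-Lefschetz formula for normal crossings degenerations \cite{Cl} gives
\begin{equation}\label{eq:PL}
\int_Xa\cup\nu^db=\pm\sum_S\int_S\res_Sa\cup\res_Sb,
\end{equation}
where the sum is over the $v$ minimal strata and the sign depends only on $d$.

For even cohomology classes on a smooth projective variety $M$, let $\langle\alpha,\beta\rangle_M=\int_M\alpha^\vee\cup\beta$ be the Mukai pairing, where $\vee$ acts by $(-1)^p$ on $H^{2p}$. Let $G$ be a general fibre of $Y\to B'$.

\begin{definition}\label{def:fibre}
A matched pair satisfies the \emph{fibre condition} if $\Phi$ can be chosen so that
\[\int_X\Phi\alpha\cup\Phi\beta=\pm\langle\alpha,\beta\rangle_Y,\qquad
\int_S\res_S\Phi\alpha\cup\res_S\Phi\beta=\pm\langle\alpha|_G,\beta|_G\rangle_G\]
for every minimal stratum $S$, with signs independent of $\alpha$, $\beta$ and $S$.
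\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
In each case we verify \eqref{eq:two}.

(1) We have $L^d=\delta[G]$, so $\langle\alpha,L^d\beta\rangle_Y=\delta\langle\alpha|_G,\beta|_G\rangle_G$. By \eqref{eq:PL} and the fibre condition, the left side also equals $\pm v\langle\alpha|_G,\beta|_G\rangle_G$. Take $\alpha=1$ and let $\beta$ be the $(3-d)$th power of an ample class. The pairing on $G$ is then nonzero, so $v=\delta$.

(2) We have $c=\kappa=2v>0$. Proposition \ref{prop:fibration} then gives $c=2\delta$, so $v=\delta$.

(3) The invariants of $\calX_\mu$ and $\pi_\mu$ are $(\mu^dv,\mu\kappa)$ and $(\mu^d\delta,\mu c)$. By the column $s_0$ of \eqref{eq:table}, the difference $\#\Gamma(\frac1\mu\bZ)-h^0(L^\mu)$ equals
\[\tfrac12(v-\delta)\mu^2+\tfrac12(\kappa-c)\mu\quad(d=2),\qquad
\tfrac16(v-\delta)\mu^3+(\kappa-c)\mu\quad(d=3).\]
A nonzero polynomial of either shape has at most one positive root.

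Finally, both matching and \eqref{eq:two} hold for $(\calX_\mu,\pi_\mu)$ if and only if they hold for $(\calX,\pi)$. This proves the last assertion.
\end{proof}

\begin{remark}\label{rem:intrinsic}
Let $d=3$. The intrinsic mirror of \cite{GS} is the Proj of a graded ring whose part of degree $\mu$ is free on $\Gamma(\frac1\mu\bZ)$. Suppose that a Calabi-Yau threefold $Y$ is a resolution of a normal fibre of this family, and let $L$ be the pullback of $\calO(1)$. Then $h^0(L^\mu)=\#\Gamma(\frac1\mu\bZ)$ for large $\mu$. The computation in (3) uses only that $L$ is nef and big, so $L^3=v$ and $c_2(Y)\cdot L=12\kappa$. Thus the BCOV condition holds for every such mirror, with no matching hypothesis.
\end{remark}

\begin{remark}
The existence of $\pi$ often need not be assumed. Suppose that $L$ is only nef, satisfies Definition \ref{def:matched}, and has $c=\kappa$. If $\lambda=4$, then $L$ is big. If $\lambda=3$ and $\Gamma$ is a disc, then $L^2\not\equiv0$ gives $h^2(L)=0$ by Kawamata-Viehweg vanishing, so $h^0(L)\geq\kappa>0$. In both cases $L$ is semiample by log abundance for threefolds \cite{KMM}. The morphism then exists after a base change of $\calX$.
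\end{remark}

\begin{example}\label{ex:check}
A Tyurin degeneration has $d=v=1$ and $\kappa=2$. In the notation of \cite[Section 6.1]{DT} we have $\rank\nu=\check u+2$, so Theorem \ref{thm:structure} gives $\varphi^{1,1}=1$ and $\varphi^{2,2}=20-\check u$, as found there. A K3 fibration with $Z$ a single fibre has $\delta=1$ and $c=2$.

For the degeneration of the quintic in \cite[Section 6.2]{DT}, the dual complex is a triangle, so $v=1$ and $\kappa=3$. Since $\rank\nu=30$, we recover $\varphi^{1,1}=\varphi^{2,2}=2$. The mirror fibration has base $\bP^2$, and $Z$ is an elliptic surface with $e(Z)=36$. So $\delta=1$ and $c=3$, and \eqref{eq:two} holds.
\end{example}

\section{Higher dimensions}\label{sec:higher}

\subsection{Chern numbers of the mirror}

\begin{proof}[Proof of Theorem \ref{thm:higher}(1)]
The case $j=0$ follows from \eqref{eq:I}. A smooth divisor in $|L^\mu|$ has Euler characteristic $\int_Yc(T_Y)\,\mu L/(1+\mu L)$. So \eqref{eq:euler} for $(\calX_\mu,\pi_\mu)$, together with Lemma \ref{lem:basechange}, gives
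\[\sum_{j=1}^n(-1)^{j-1}\mu^j\,c_{n-j}(Y)\cdot L^j=(-1)^{n+1}\sum_{j=1}^n\mu^je_j.\]
These polynomials have degree at most $n$, and they agree at $0$ and at $n$ positive integers. Hence their coefficients agree.
\end{proof}

\subsection{Fourfolds}

\begin{proof}[Proof of Theorem \ref{thm:higher}(2)]
By the Lefschetz theorems, $h_{\van}^{p,r}=0$ unless $p+r=3$. By purity, $\Ph^k$ embeds in $\bigoplus_VH^k(V)$, where $V$ runs over the components. So $\varphi^{4-p,r+1}=0$ unless $p+r=3$. Off its border, each of the arrays \eqref{eq:arrays} thus has only two possibly nonzero entries, and these are equal by symmetry.

We have $s_r=h^r(L)=0$ for $r>0$. For all $\mu\geq1$,
\[h^0(L^\mu)=\frac{L^4}{24}\mu^4+\frac{c_2(Y)\cdot L^2}{24}\mu^2+2,\qquad
\#\Gamma(\tfrac1\mu\bZ)=\sum_{j=0}^4f_j\binom{\mu-1}{j}.\]
By hypothesis these polynomials coincide. Taking $\mu=1$ gives $s_0=h^0(L)$, so the borders agree. By Proposition \ref{prop:reduction} it remains to prove \eqref{eq:euler}, which here reads
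\[c_3(Y)\cdot L-c_2(Y)\cdot L^2-L^4=-(e_1+e_2+e_3+e_4).\]

The BCOV condition says that $c_3(Y)\cdot L=-e_1$. The leading coefficients of the two polynomials give $L^4=f_4=e_4$. Every curve stratum is rational with two point strata, so $e_3=0$. Each point stratum lies on five curves and ten surfaces, so $2f_3=5f_4$.

The surface strata are rational by Lemma \ref{lem:strata}(2). Summing \eqref{eq:surface} over them, as in Proposition \ref{prop:noether}, gives $12f_2=e_2+30f_4-5f_4$. Comparing the coefficients of $\mu^2$ now gives
\[c_2(Y)\cdot L^2=12f_2-24f_3+35f_4=12f_2-25f_4=e_2.\]
This proves \eqref{eq:euler}.
\end{proof}

\end{document}
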